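# Geometric origin of Gibbs and power-law distributions under arbitrarily many conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian and power-law (Tsallis) distributions arise from marginals of the uniform measure on a sphere, the level set of *one* conserved quantity. We treat the level set of any number $m$ of additive conserved quantities, for $n$ components with log-concave densities of states. The components need not be identical, and no smoothness or genericity is assumed. Each component receives a *defect* $\delta_j\ge0$, and the defects add up to at most $m$. The density of a subsystem $S$ is at most $1+C\sum_{j\in S}\delta_j$ times the generalized Gibbs density, whenever this factor is below 2. Here $C$ depends only on the number of variables per component. A typical subsystem of $k$ components is therefore within $Ckm/n$ of the Gibbs law in total variation, and this order is optimal. For oscillators the defects are explicit and decide exactly when a power law survives. Moreover, a normalized subsystem is uniform on a finite dimensional sphere up to an error which vanishes for $m=1$.

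## 1. Introduction

An isolated system is described by the uniform distribution over the states compatible with its conservation laws, and its subsystems by marginals of that distribution. Vignat and Plastino [1] used this to give Tsallis distributions a geometric origin. If $U$ is uniform on the unit sphere of $R^N$, then $K<N$ of its coordinates have density

$$f(u)\propto(1-|u|^2)^{(N-K)/2-1},\qquad q=\frac{N-K}{N-K-2}.\tag{1}$$

The gnomonic image $u/\sqrt{1-|u|^2}$ has the heavy-tailed density proportional to $(1+|y|^2)^{-N/2}$, and Gaussians appear as $N\to\infty$.

A sphere accounts for the energy alone. A system may have many other integrals of motion, and their number may grow with its size. We determine here what remains of the geometric picture in that case.

## 2. A Poincaré theorem for many conservation laws

We use the total variation distance $\sup_B|P(B)-Q(B)|$. For the sphere and the simplex, Diaconis and Freedman [2] bounded the distance between $k$ out of $n$ coordinates and the Gibbs law by $O(k/n)$, which is the correct order. Extensions cover identical components in regular exponential families [3, 4], $\ell_p$ spheres [5] and Orlicz balls [6]. Cator and Ferrari [7] prove weak convergence for non-identical discrete log-concave variables under one constraint.

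The closest work is that of Gamboa and Venker [8], on the uniform measure on $\{x\ge0:Ax=b\}$. For a fixed number of constraints, and under a non-degeneracy condition, they show that a fixed number of coordinates converge in law to independent exponentials. They give no rate. Their approximating law is the maximum entropy law of Barvinok and Hartigan [9]. Chatterjee, Diaconis and Sly [10] handle a growing number of constraints in the special case of doubly stochastic matrices. Arnese and Lacker [11] show that typical marginals of a log-concave density with correlation matrix of bounded norm are within $O(kn^{-1/6}\log^{1/3}n)$ of the product of their own marginals.

We know of no earlier bound of optimal order that is uniform in the constraints and in the components.

### 2.1. The generalized Gibbs ensemble

Component $j$ is described by a variable $x_j\in R^{D_j}$ with $D_j\le D$, for instance its energy. Its density of states is $w_j=e^{-\psi_j}$, where $\psi_j:R^{D_j}\to(-\infty,\infty]$ is convex, lower semicontinuous, and finite on some open set. Put $w=\prod_jw_j$ and $\psi=\sum_j\psi_j$. The conservation laws read

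$$Ax=\sum_{j=1}^nA_jx_j=b\in R^m,$$

where $A$ has rank $m<\sum_jD_j$. Let $\sigma_u$ be Lebesgue measure on $\{Ax=u\}$, normalized by $dx=d\sigma_u\,du$, and let $Z(u)=\int w\,d\sigma_u$.

We assume only that $Z$ is finite and that $\{Ax=b\}$ meets the interior of $\{w>0\}$. The microcanonical vector $X$ has law $w\,d\sigma_b/Z(b)$.

The entropy $\log Z$ is concave [12] and finite near $b$. We fix any $\beta\in R^m$ such that

$$Z(u)\le Z(b)\,e^{\beta\cdot(u-b)}\quad\text{for all }u.\tag{2}$$

Where the entropy is differentiable, $\beta=\nabla\log Z(b)$ is the vector of microcanonical inverse temperatures. It differs in general from the maximum entropy multipliers of [8, 9].

Put $g_j(x_j)=w_j(x_j)e^{-\beta\cdot A_jx_j}$. The Gibbs law $G_S$ of a subsystem $S\subset\{1,\dots,n\}$ has density proportional to $\prod_{j\in S}g_j$. We write $\delta(S)=\sum_{j\in S}\delta_j$.

**Theorem 1** *There is a constant $C_D=O(D^{3/2})$, depending only on $D$, with the following property. For each system as above there are numbers $\delta_j\ge0$ with $\sum_j\delta_j\le m$ such that, whenever $C_D\delta(S)<1$, the law $G_S$ is normalizable and*

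$$P(X_S\in B)\le\big(1+C_D\,\delta(S)\big)\,G_S(B)\quad\text{for every Borel set }B.\tag{3}$$

*If $D=1$ and $w_j(y)=e^{-a_jy}1_{y\ge0}$ for all $j$, this statement about $S$ also holds with*

$$\delta_j=1-(a_j+\beta\cdot A_j)\,EX_j.\tag{4}$$

Inequality (3) gives $d_{TV}(X_S,G_S)\le C_D\delta(S)$. Counting the distance as 1 when $G_S$ does not exist, and averaging over subsystems, we obtain

$$\binom nk^{-1}\sum_{|S|=k}d_{TV}(X_S,G_S)\le C_D\,\frac{km}{n}.\tag{5}$$

The hypotheses cover the following hamiltonian forms. In each case (3) lifts to phase space, because the two ensembles have the same conditional law given $x_S$.

- *Anharmonic components.* Let $H_j=|p|^2/2+U_j(y)$ with $p,y\in R^s$, $s\ge2$, and $U_j$ convex and confining. The density of states is proportional to $\int(E-U_j(y))_+^{s/2-1}dy$, which is log-concave [12]. Here $D=1$, and the conserved quantities are arbitrary linear combinations of the $H_j$.
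- *Non-commuting quadratic charges.* Take copies of a system with $s$ complex modes, as in the construction of [1], and group them $s$ at a time. The matrix $x_j=\sum zz^*$ of a group has constant density of states on the positive Hermitian cone. Every charge $\sum z^*Qz$ is linear in the $x_j$, and $D=s^2$.

### 2.2. A consequence of convexity

We use three standard facts.

- **(F1)** Marginals of log-concave functions are log-concave [12]. A log-concave density on $R$ with standard deviation $s$ is bounded by $1/s$ [13].
- **(F2)** Let $\nu$ be a product of isotropic (centered, identity covariance) log-concave laws, each of dimension at most $D$. Every smooth $f$ with median $\mu$ satisfies $\int|f-\mu|\,d\nu\le h_D^{-1}\int|\nabla f|\,d\nu$. Here $h_D=c/\sqrt D$, with $c\in(0,1]$ an absolute constant. This is the Cheeger bound for one factor [14], tensorized by the theorem of Bobkov and Houdré [15].
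- **(F3)** A probability density of the form $e^{-r|u|^2/2}$ times a log-concave function has covariance at most $r^{-1}\mathrm{Id}$ [16].

We measure the thinnest direction of a random vector by

$$\rho(Y)=\inf_{|\theta|=1,\;a\in R}E|\theta\cdot Y-a|.$$

If a real variable $\xi$ has density at most $B$, then

$$E|\xi-a|\ge\int_0^\infty(1-2Bt)_+\,dt=\frac1{4B}.\tag{6}$$

In particular, $\rho\ge1/4$ for an isotropic log-concave vector.

Part (i) below uses the familiar tangent-plane argument that compares the entropy of a log-concave law with its maximal density (cf. [17]).

**Proposition 2** *Let $\Phi$ be convex and $C^1$, with $E\nabla\Phi(Y)=0$ and $E[Y\cdot\nabla\Phi(Y)]\le\Delta$. Assume that all the variables involved are integrable. Then:*

*(i) $E\Phi(Y)-\inf\Phi\le\Delta$.*

*(ii) If $Y'$ is a random vector with $E\Phi(Y')-\inf\Phi\le\Delta'$, then $\rho(Y')\,E|\nabla\Phi(Y)|\le\Delta+2\Delta'$.*

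**Proof.** For (i), take expectations in $\Phi(Y)-\Phi(z)\le\nabla\Phi(Y)\cdot(Y-z)$ and optimize over $z$.

For (ii), take $Y'$ independent of $Y$ and put $\xi=\nabla\Phi(Y)\cdot(Y'-Y)$. Convexity gives $\xi\le\Phi(Y')-\inf\Phi$, so $E\xi_+\le\Delta'$. Also $E\xi\ge-\Delta$. Hence $E|\xi|=2E\xi_+-E\xi\le2\Delta'+\Delta$. On the other hand, $E(|\xi|\mid Y)\ge\rho(Y')|\nabla\Phi(Y)|$. ∎

### 2.3. The smooth case

We set $C_D=2+9216\,D/h_D$, making no attempt to optimize it.

**Proposition 3** *Let $\nu=\prod_j\nu_j$, where $\nu_j=e^{-\phi_j}$ is a probability density on $R^{D_j}$ and $\phi_j$ is strongly convex with Lipschitz gradient. Let $V$ be a convex quadratic polynomial, bounded below. Suppose that $Y$ has law $e^{-V}\nu$ and that $E\nabla V(Y)=0$. Put*

$$\delta_j=E[Y_j\cdot\nabla_jV(Y)],\qquad f_S=\int e^{-V}d\nu_{S^c},$$

*so that $Y_S$ has law $f_S\nu_S$. Then $\delta_j\ge0$, and $C_D\delta(S)\le1$ implies $\sup f_S\le1+C_D\delta(S)$.*

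**Proof.** All the laws have Gaussian tails, which justifies the integrations by parts below. Since $E\nabla_jV=0$, an affine change of the variable $x_j$ leaves $\delta_j$ unchanged. We may therefore assume that every $\nu_j$ is isotropic.

*Step 1: two gradient bounds.* Write $f_S=e^{-V_S}$. The function $V_S$ is smooth and bounded below, and it is convex by (F1). For $j\in S$ we have $\nabla_jV_S(Y_S)=E[\nabla_jV(Y)\mid Y_S]$. Consequently

$$E\nabla V_S(Y_S)=0,\qquad E[Y_S\cdot\nabla V_S(Y_S)]=\delta(S).$$

Put $J=E|\nabla V_S(Y_S)|<\infty$. Proposition 2, with $Y'$ a copy of $Y_S$, gives

$$EV_S(Y_S)-\inf V_S\le\delta(S),\qquad\rho(Y_S)\,J\le3\delta(S).\tag{7}$$

Taking $S=\{j\}$ in the first inequality shows that $\delta_j\ge0$.

Next, integration by parts gives

$$E\nabla\phi_j(Y_j)=0,\qquad E[Y_j\cdot\nabla\phi_j(Y_j)]=D_j-\delta_j\le D.\tag{8}$$

The same relations hold for $Y'\sim\nu_j$, with $0$ in place of $\delta_j$. Proposition 2(i) then gives $E\phi_j(Y')-\inf\phi_j\le D$. Since $\rho(Y')\ge1/4$, Proposition 2(ii) yields

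$$E|\nabla\phi_j(Y_j)|\le12D.\tag{9}$$

*Step 2: the subsystem has no thin direction.* We argue by induction on $|S|$, the empty set being trivial. Suppose that $C_D\delta(S)\le1$. The induction hypothesis gives $f_T\le2$ for every proper subset $T$ of $S$. We claim that

$$\rho(Y_S)\ge\frac1{64(12D+J)}.\tag{10}$$

Let $\theta=(\theta_j)_{j\in S}$ be a unit vector.

Suppose first that $|\theta_j|\ge1/32$ for some $j$. Let $e=\theta_j/|\theta_j|$, regarded as a direction in the variable $x_j$. Given a bounded interval $\mathcal I$, choose a Lipschitz function $\chi$ with $\chi'=1_{\mathcal I}$ and $|\chi|\le|\mathcal I|/2$. Integrating by parts along $e$ and using (9), we get

$$|\theta_j|\,P(\theta\cdot Y_S\in\mathcal I)=E\big[\chi(\theta\cdot Y_S)\,\partial_e(\phi_j+V_S)(Y_S)\big]\le\frac{|\mathcal I|}2(12D+J).$$

Thus $\theta\cdot Y_S$ has density at most $16(12D+J)$, and (6) gives the required bound.

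Suppose now that $|\theta_j|<1/32$ for all $j$, so that $|S|\ge2$. Fix $j\in S$ and put $T=S\setminus\{j\}$. Then $|\theta_T|\ge3/4$. By (F1) and $f_T\le2$, the density of $\theta_T\cdot Y_T$ is at most $2/|\theta_T|$. Since $f_{\{j\}}\le2$ and $\nu_j$ is isotropic, $E|\theta_j\cdot Y_j|\le2|\theta_j|$. Therefore, by (6),

$$E|\theta\cdot Y_S-a|\ge\frac{|\theta_T|}8-2|\theta_j|\ge\frac1{32}.$$

This proves (10).

Combining (7) and (10) gives $J\le192\,\delta(S)(12D+J)$. Since $\delta(S)\le1/C_D\le1/384$, it follows that

$$J\le4608\,D\,\delta(S).\tag{11}$$

*Step 3: from the gradient to the supremum.* Write $f=f_S$ and $M=\sup f\in[1,\infty)$. Let $\mu$ be a median of $f$. All integrals in this step are with respect to $\nu_S$. From $1-e^{-t}\le t$ and (7),

$$1-\frac1M\int f^2=E\big[1-e^{-(V_S(Y_S)-\inf V_S)}\big]\le\delta(S).$$

Since $\int f=1$ and $0\le f\le M$,

$$\int f^2=1+\int(f-1)(f-\mu)\le1+M\int|f-\mu|.$$

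By (F2), $\int|f-\mu|\le h_D^{-1}\int|\nabla f|=J/h_D$. Together with (11), these inequalities give

$$\frac1M\ge1-\delta(S)-\frac J{h_D}\ge1-\frac12C_D\delta(S).$$

Finally, $(1-t/2)^{-1}\le1+t$ for $0\le t\le1$. This closes the induction. ∎

### 2.4. Removing the smoothness

**Proof of Theorem 1.** If $m=0$ the components are independent and there is nothing to prove. Let $m\ge1$.

*Step 1: regularization.* For $r\ge1$ define

$$\psi_{j,r}(y)=\frac{|y|^2}r+\inf_z\Big\{\psi_j(z)+\frac r2|y-z|^2\Big\},\qquad\psi_r=\sum_j\psi_{j,r}.$$

These functions are strongly convex with Lipschitz gradients. The infimum (the Moreau envelope) increases to $\psi_j$ as $r\to\infty$. Hence $\psi_r\to\psi$ locally uniformly in the interior of $\{w>0\}$, and $\psi_r\to\infty$ locally uniformly outside its closure.

By (2), the log-concave function $w(x)e^{-(|\beta|+1)|Ax|}$ is integrable, so it decays exponentially. Thus $\psi(x)\ge c_0|x|-K|Ax|-K$ for some $c_0,K>0$ depending on the system. The right side is Lipschitz. After enlarging $K$, we therefore have

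$$\psi_r(x)\ge c_0|x|-K|Ax|-K\qquad(r\ge1).\tag{12}$$

Let $\gamma_r$ be the centered Gaussian density on $R^m$ with covariance $r^{-1}\mathrm{Id}$. Let $\mathcal B$ be a closed ball about $b$, so small that $\{Ax=u\}$ meets the interior of $\{w>0\}$ for every $u\in\mathcal B$. If $u_r\to u$ in $\mathcal B$ and $F$ is continuous with at most linear growth, then

$$\int F(x)\,e^{-\psi_r(x)}\gamma_r(u_r-Ax)\,dx\longrightarrow\int F\,w\,d\sigma_u.\tag{13}$$

To see this, write $x=A^+(u_r+\xi/\sqrt r)+y$. Here $A^+$ is a right inverse of $A$, $\xi$ is standard Gaussian, and $y\in\ker A$. The function $Fe^{-\psi_r}$ converges at these points unless $A^+u+y$ lies on the boundary of $\{w>0\}$. Such $y$ form a null set, because $\{Ax=u\}$ passes through the interior. By (12), the function is dominated by $K'e^{K'|\xi|-c_0|y|/2}$ for some $K'$. This proves (13).

*Step 2: matching the temperatures.* By (13), the smooth functions $Z_r(u)=\int e^{-\psi_r}\gamma_r(u-Ax)\,dx$ converge to $Z$ uniformly on $\mathcal B$. Let $b_r$ maximize

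$$\log Z_r(u)-\beta\cdot u-|u-b|^2$$

over $\mathcal B$. By (2), the limiting function has its only maximum at $b$. Hence $b_r\to b$, and for large $r$

$$\beta_r:=\nabla\log Z_r(b_r)=\beta+2(b_r-b)\longrightarrow\beta.$$

Let $Y^r$ have density proportional to $e^{-\psi_r(x)}\gamma_r(b_r-Ax)$. By (13), $Y^r\to X$ in law and $EY^r\to EX$. Up to additive constants, put

$$\phi_j=\psi_{j,r}+\beta_r\cdot A_jx_j,\qquad V=\frac r2|Ax-b_r|^2-\beta_r\cdot Ax.$$

Differentiating $Z_r$ gives $\beta_r=r\,E(AY^r-b_r)$. Hence $\nabla V(x)=rA^t(Ax-E\,AY^r)$ has mean zero, and Proposition 3 applies to $Y^r$. By (F1) and (F3), its defects $\delta_{j,r}$ satisfy

$$\sum_j\delta_{j,r}=r\operatorname{tr}\operatorname{Cov}(AY^r)\le m.$$

*Step 3: the limit.* Pass to a sequence of $r$ along which each $\delta_{j,r}$ has a limit $\delta_j$. Suppose that $C_D\delta(S)<1$. Put $g_{S,r}=\prod_{j\in S}e^{-\psi_{j,r}-\beta_r\cdot A_jx_j}$ and $g_S=\prod_{j\in S}g_j$. For large $r$ and every continuous, compactly supported $F\ge0$, Proposition 3 gives

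$$EF(Y^r_S)\le\Big(1+C_D\sum_{j\in S}\delta_{j,r}\Big)\frac{\int Fg_{S,r}}{\int g_{S,r}}.$$

The functions $g_{S,r}$ are locally bounded uniformly in $r$, and they converge almost everywhere to $g_S$. Thus $\int Fg_{S,r}\to\int Fg_S$. Fatou's lemma gives $\liminf\int g_{S,r}\ge\int g_S$.

Choosing $F$ with $EF(X_S)>0$ shows that $\int g_S<\infty$. The inequality then passes to the limit for every such $F\ge0$, which is (3).

For the weights in (4), we have $\psi_{j,r}'(y)=2y/r+\min(a_j,ry)$. Hence $y\,\psi'_{j,r}(y)\ge a_jy-a_j^2/(4r)$. By (8),

$$\delta_{j,r}\le1-(a_j+\beta_r\cdot A_j)EY^r_j+\frac{a_j^2}{4r}.$$

The limiting defect is therefore at most the number in (4). Enlarging the defects only weakens the conclusion. ∎

## 3. Power-law distributions and commuting quadratic forms

Consider $n$ normal modes $z_j\in\mathbb C$ with actions $I_j=|z_j|^2$, subject to $m\ge1$ conservation laws $AI=b$. One of these may be the energy. Under the microcanonical measure, the phases are uniform and independent of each other and of $I$. The vector $I$ is uniform on

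$$\mathcal P=\{y\in R^n_+:Ay=b\}.$$

We assume that $\mathcal P$ is bounded and contains a point with all coordinates positive. Its dimension is $d=n-m\ge1$. This is the case $w_j=1_{[0,\infty)}$ of Section 2. For $m=1$ the level set is, after stretching the axes, the sphere of $R^{2n}$.

Put

$$\kappa=A^t\beta,\qquad\delta_j=1-\kappa_j\,EI_j.$$

### 3.1. Two theorems on power laws

The first theorem makes the defects explicit and tells when the law (1) holds exactly.

**Theorem 4**

*(a) One has $\kappa_j\ge0$, $\delta_j\ge1/(d+1)$ and $\sum_j\delta_j=m$. Inequality (3) holds with these defects. On phase space, $G_S$ is the Gaussian law proportional to $\exp(-\sum_{j\in S}\kappa_j|z_j|^2)$.*

*(b) For every $t\in R^n_+$,*

$$P(I_j\ge t_j\text{ for all }j)\le(1-\kappa\cdot t/d)_+^d.\tag{14}$$

*(c) Let $|S|=k\le d$. The density of $z_S$ is proportional to*

$$\Big(1-\frac1d\sum_{j\in S}\kappa_j|z_j|^2\Big)_+^{d-k}\tag{15}$$

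*if and only if $\delta_j=1/(d+1)$ for every $j\in S$.*

**Proof.** On the cone $AR^n_+$, the function $Z^{1/d}$ is homogeneous of degree one, and it is concave by the Brunn–Minkowski inequality. Inequality (2) bounds its directional derivatives at $b$. Concavity then gives, on this cone,

$$Z(u)^{1/d}\le Z(b)^{1/d}\big(1+\beta\cdot(u-b)/d\big).$$

Taking $u=sb$ for all $s>0$ forces $\beta\cdot b=d$. Taking $u=Ae_j$ then shows that $\kappa_j\ge0$. Since $Z$ vanishes off the cone,

$$Z(u)\le Z(b)\,(\beta\cdot u/d)_+^d\quad\text{for all }u.\tag{16}$$

Translation by $t$ shows that the probability in (14) equals $Z(b-At)/Z(b)$. This proves (b).

Integrating (14) along an axis gives $\kappa_jEI_j\le d/(d+1)$, that is, $\delta_j\ge1/(d+1)$. Also $\kappa\cdot I=\beta\cdot b=d$ on $\mathcal P$, so $\sum_j\delta_j=n-d=m$. Together with (4), this proves (a).

The density (15) corresponds to equality in (14) for all $t$ supported on $S$. Such equality gives $\delta_j=1/(d+1)$ for $j\in S$.

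Conversely, $\delta_j=1/(d+1)$ forces $\kappa_j>0$ and equality in (14) along the $j$th axis. Let $t\ne0$ be supported on $S$, with $\kappa\cdot t<d$. Then $t$ is a convex combination of the points $(\kappa\cdot t/\kappa_j)e_j$, $j\in S$. At each of them, the concave function $s\mapsto(Z(b-As)/Z(b))^{1/d}$ equals $1-\kappa\cdot t/d$. Its value at $t$ is therefore at least this number, and (14) is an equality. ∎

The second theorem recovers the finite dimensional sphere itself. Define the *excess defects*

$$\varepsilon_j=\frac{(d+1)\delta_j-1}d\ge0,\qquad\text{so that}\qquad\sum_j\varepsilon_j=m-1.$$

**Theorem 5** *Let $L$ be a set of $l\ge1$ modes with $C_1\varepsilon(L)<1$. Then $\kappa_j>0$ for $j\in L$, and the law of*

$$U_L=\frac{(\sqrt{\kappa_j}\,z_j)_{j\in L}}{\big(\sum_{j\in L}\kappa_j|z_j|^2\big)^{1/2}}$$

*is at most $1+C_1\varepsilon(L)$ times the uniform law on the unit sphere of $R^{2l}$. Consequently, any $K<2l$ real coordinates of $U_L$ are within $C_1\varepsilon(L)$, in total variation, of the power law (1) with $N=2l$. Their gnomonic image is within the same distance of the law proportional to $(1+|y|^2)^{-l}$.*

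**Proof.** As in the classical Gaussian representation of the sphere, we introduce a random radius. Let $R$ be a Gamma variable of shape $d+1$ and scale 1, independent of $z$, and put $W=RI/d$.

Choose an $(m-1)\times m$ matrix $B$ whose kernel is the line through $b$. The set $\{y\ge0:BAy=0\}$ is the cone $\{sp:s\ge0,\ p\in\mathcal P\}$. Lebesgue measure on this cone is proportional to $s^d\,ds\,dp$, and $\kappa\cdot(sp)=sd$. Thus $W$ is the microcanonical vector for the weights $e^{-\kappa_jy}1_{y\ge0}$ under the $m-1$ laws $BAy=0$.

The new partition function at the point $Bu$ is, up to a constant factor,

$$\int_{-\infty}^{\infty}Z(u+sb)\,e^{-\beta\cdot(u+sb)}\,ds.$$

By (16) and a shift of $s$, this is at most $Z(b)\int_0^\infty s^de^{-sd}ds$, which is its value at $u=0$. Condition (2) therefore holds for the new system with multiplier zero. Its defects (4) are

$$1-\kappa_jEW_j=1-\frac{d+1}d(1-\delta_j)=\varepsilon_j.$$

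By Theorem 1, $\kappa_j>0$ for $j\in L$, and the law of $(\kappa_jW_j)_{j\in L}$ is at most $1+C_1\varepsilon(L)$ times that of independent standard exponentials. Restoring the phases gives the same comparison between $\sqrt{R/d}\,(\sqrt{\kappa_j}z_j)_{j\in L}$ and a standard complex Gaussian vector.

Normalizing both vectors eliminates $R$ and proves the first assertion. The other two follow by taking images and using the formulas recalled in Section 1. ∎

For a uniformly chosen $L$, the mean error is at most $C_1l(m-1)/n$. When $m=1$, every $\varepsilon_j$ vanishes and $L$ may contain all the modes. We then recover, with no error, both the marginal law and the gnomonic law of [1] for $N=2n$.

### 3.2. The order $km/n$ is optimal

For $m=1$ the optimality of $k/n$ is known [2, 3].

**Proposition 6** *For $2\le m\le n/2$ there is a polytope $\mathcal P$ with the following property. For every $k$, the distance from $I_S$ to the nearest product of exponential laws, averaged over $|S|=k$, is at least $\frac1{16}\min(1,km/n)$.*

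**Proof.** Impose $I_{2i-1}+I_{2i}=1$ for $1\le i<m$, and $\sum_{j\ge2m-1}I_j=1$. Each of the first $2(m-1)\ge m$ actions is uniform on $[0,1]$.

The distance from this uniform law to an exponential of rate $a$ is at least $\max(e^{-a},\frac12-e^{-a/2})$, as one sees from the events $\{y>1\}$ and $\{y>1/2\}$. This maximum exceeds $1/8$: use the first term for $a\le2$ and the second for $a\ge2$.

A random $S$ contains one of these actions with probability at least $1-e^{-km/n}\ge\frac12\min(1,km/n)$. ∎

Thus $km=o(n)$ is exactly the range in which typical subsystems of all such systems obey Gibbs statistics.

The defects also have an exact meaning for every polytope. By (14), $\kappa_jI_j$ is stochastically smaller than a standard exponential. Their Wasserstein distance $W_1$ is therefore the difference of the means, which is $\delta_j$.

### 3.3. What fixes the index $q$

When (15) holds, it is the law (1) with $N=2(d+1)$ and $K=2k$. Hence

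$$q=\frac{n-m-k+1}{n-m-k},$$

with $q=\infty$ for $k=d$. Each additional conservation law removes one complex dimension from the underlying sphere. The condition for (15) is $\varepsilon(S)=0$: the whole excess $m-1$ must be carried by modes outside the subsystem.

Suppose instead that a group of permutations preserves $\mathcal P$ and acts transitively on the modes. The admissible vectors $\kappa$ form a convex invariant set, so we may choose one with equal entries. Then all the defects equal $m/n$, and the bound $C_1km/n$ holds for *every* set of $k$ modes.

For example, for doubly stochastic $N\times N$ matrices we have $m/n=(2N-1)/N^2$ and $\kappa_j=(N-1)^2/N$. Replacing this rate by $N$ costs at most $2/N$ per entry. Any $k$ entries, multiplied by $N$, are thus within $O(k/N)$ of independent standard exponentials. The bound in [10] for a single entry is $O(N^{-1/2+\epsilon})$.

For $r\times s$ nonnegative matrices with arbitrary positive margins, (5) gives a mean error of at most $C_1k(r+s)/(rs)$.

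### 3.4. Temperatures as areas

Assume that $Z$ is differentiable at $b$. Since $P(I_j\ge s)=Z(b-sAe_j)/Z(b)$, the inverse temperature $\kappa_j$ is the density of $I_j$ at zero. If $y_j$ is scaled to be the distance to the facet $\{y_j=0\}$, then $\kappa_j$ is the area of that facet divided by the volume of $\mathcal P$.

It follows that $(1-\delta_j)/d$ is the fraction of $\mathcal P$ occupied by the pyramid over this facet with apex at the centroid. The rule $\sum_j\delta_j=m$ says that these pyramids fill $\mathcal P$. Such cone volumes are well studied in convex geometry (see [18]), and the Brunn–Minkowski argument for (14) is of a classical type. What is new is that they control the joint law of every subsystem, with a constant independent of the dimension.

## 4. Conclusions

We have extended the geometric derivation of the Gibbs and Tsallis distributions from one conservation law to arbitrarily many. In particular, we have

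(i) bounded the density of each subsystem of small total defect by the Gibbs density, with defects that add up to at most $m$;

(ii) obtained the error $O(km/n)$ for typical subsystems, uniformly in the components and the constraints, and shown this order to be optimal;

(iii) characterized the oscillator subsystems that follow the power law (15) exactly, and determined its index;

(iv) shown that normalized oscillator subsystems are uniform on a finite dimensional sphere, up to excess defects that add up to $m-1$.

The results concern classical systems and rely on log-concavity. They do not cover a single real coordinate treated as a component, whose energy has density of states $E^{-1/2}$. The best value of $C_D$ remains to be found.
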